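\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{propositionresult}[result]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\symrank}{symrank}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\Z}{\mathbb{Z}}

\title[Maximal symmetry rank \& $\Ric_2>0$]{A short proof of the maximal symmetry rank theorem for positive second intermediate Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


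\begin{document}

\begin{abstract}
We give a short proof of Mouill\'e's theorem on closed manifolds with positive $2^\mathrm{nd}$-intermediate Ricci curvature and maximal symmetry rank.
Counting weights at one orbit of least dimension gives both the rank bound and a circle whose fixed point set has a component of codimension two.
Explicit variation fields show that the inclusion of this component is highly connected, and the $h$-cobordism theorem then identifies the manifold.
The proof uses neither induction on the dimension nor Jacobi field comparison, and it recognizes complex projective space up to diffeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Grove and Searle \cite{GS94} proved that a torus acting effectively and isometrically on a closed, connected $n$-manifold of positive sectional curvature has rank at most $\lfloor\frac{n+1}{2}\rfloor$.
They also showed that the only simply connected manifolds attaining the bound are spheres and complex projective spaces.
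Mouill\'e \cite{Mou22b} extended this theorem to a curvature condition that allows some negative sectional curvature.
The purpose of this article is to simplify the proof of his extension.

\begin{definition}
A Riemannian manifold $(M,g)$ of dimension at least $3$ has \textit{positive $2^\mathit{nd}$-intermediate Ricci curvature}, written $\Ric_2>0$, if $\sec(u,v)+\sec(u,w)>0$ whenever $u,v,w$ are orthonormal.
Its \textit{symmetry rank}, $\symrank(M,g)$, is the largest rank of a torus acting on it effectively and isometrically.
\end{definition}

\begin{result}\label{result:main}
Every closed, connected Riemannian manifold $(M^n,g)$ with $n\geq3$ and $\Ric_2>0$ satisfies
\[
\symrank(M^n,g)\leq\left\lfloor\frac{n+1}{2}\right\rfloor.
\]
If equality holds and $M$ is simply connected, then:
\begin{enumerate}
\item For odd $n$, $M$ is diffeomorphic to $S^n$.
\item For even $n\neq6$ and $b_2(M)\leq1$, $M$ is diffeomorphic to $S^n$ or $\CP^{n/2}$.
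\end{enumerate}
\end{result}

This is the main theorem of \cite{Mou22b}, except that $\CP^{n/2}$ is identified there only up to homeomorphism.
Building on that article, Kennard and Mouill\'e \cite{KM24} removed the assumption on $b_2$ for $n\geq8$, again with a homeomorphism in the projective case, and obtained results in dimensions $4$ and $6$.
We recover their bound $b_2\leq 1$ for $n\geq8$ in a few extra lines (Proposition \ref{prop:b2}), which are not needed for Theorem \ref{result:main}.

We keep the strategy of \cite{GS94,Mou22b}, which is to find a circle with a fixed point component of codimension two and to recover $M$ from it.
Our first tool finds the circle.

\begin{propositionresult}\label{result:rank}
Let $T^r$ act effectively and isometrically on a closed, connected manifold $M^n$ with $\Ric_2>0$.
Then $r\leq\lfloor\frac{n+1}{2}\rfloor$.
If equality holds and $n\notin\{3,4,6\}$, then some circle in $T^r$ has a fixed point component of codimension two.
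\end{propositionresult}

In \cite{Mou22b}, the bound comes from the local bound of \cite{Mou22a} in odd dimensions and from an induction in even dimensions.
The circle is found separately in each parity, and the even case first requires a theorem on the positivity of the Euler characteristic.
We read all of this off a single isotropy representation.
Our second tool is the only case of Mouill\'e's connectedness principle that we need.

\begin{propositionresult}\label{result:conn}
Let $S^1$ act effectively and isometrically on a closed, connected manifold $M^n$ with $n\geq5$ and $\Ric_2>0$.
If $N$ is a fixed point component of codimension two, then $N\hookrightarrow M$ is $(n-3)$-connected.
\end{propositionresult}

The connectedness principle is due to Wilking \cite{Wil03}, whose argument without symmetry gives $n-4$ here.
Mouill\'e gains the last degree by combining the transverse Jacobi field comparison of Guijarro and Wilhelm \cite{GW22} with the index theorem of Hingston and Kalish \cite{HK93}.
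We instead write down variation fields and compute their index form.
The fields are suggested by Wilking's transversal Jacobi equation \cite{Wil07}, and their component along the orbits takes the place of the Cheeger deformation in \cite{Wil03}.

Finally, the proofs in \cite{Mou22b,KM24} climb a chain of fixed point sets, using recognition theorems of Montgomery--Yang \cite{MY67} and Fang--Rong \cite{FR04}.
We use one fixed point component and apply the $h$-cobordism theorem once.
This way of treating a circle action is classical \cite{Hsi64,MY67}; we include the short arguments.
Beyond standard algebraic topology and transformation group theory, our inputs are Myers' theorem, Morse theory on path spaces, and the $h$-cobordism theorem.
For $n=4$ we quote Orlik and Raymond \cite{OR70}, as does \cite{Mou22b}.

\subsection{Organization}
Section \ref{sec:examples} describes the model spaces.
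Sections \ref{sec:fixed} and \ref{sec:rank} prove Proposition \ref{result:rank}, and Section \ref{sec:conn} proves Proposition \ref{result:conn}.
The classification is carried out in Section \ref{sec:odd} for odd dimensions and in Section \ref{sec:even} for even dimensions.

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:models}
The linear torus actions on $S^n$ and $\CP^m$ have maximal rank.
In each, a circle rotating one complex coordinate has a fixed point component of codimension two.
The complement of a tubular neighborhood of this component is $D^{n-1}\times S^1$ for the sphere.
For $\CP^m$ it is the unit disc in $\mathbb{C}^m$, on which the circle acts by scalar multiplication.
\end{example}

\begin{example}\label{ex:S3xS3}
There is a metric on $S^3\times S^3$ with $\Ric_2>0$ and $T^3$-symmetry \cite[Example 2.3]{Mou22b}, so dimension $6$ must be excluded from Theorem \ref{result:main}.
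Its smallest orbits are $2$-tori fixed by a circle, the situation of Case 2 in Section \ref{sec:rank}.
\end{example}

\section{Orbits of small dimension}\label{sec:fixed}

Let a torus $T$ act isometrically on a closed manifold $M$ with $\Ric_2>0$.
Each fixed point component of a subtorus is closed, totally geodesic, and $T$-invariant.
If its dimension is at least $3$, then it has $\Ric_2>0$, and so $b_1=0$ by Myers' theorem.

The following is the isotropy rank lemma of \cite{Mou22b} for $\Ric_2>0$.
Its proof is a streamlined form of the minimization argument of Berger \cite{Ber66}, Sugahara \cite{Sug82}, and Mouill\'e.

\begin{lemma}\label{lem:orbit}
Some $T$-orbit in $M$ has dimension at most $2$.
\end{lemma}

\begin{proof}
Suppose not.
Take a point whose orbit has least dimension, let $H$ be the identity component of its isotropy group, and let $F$ be the component of $M^H$ containing it.
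By minimality, all points of $F$ have the same isotropy algebra as this one.
Hence $F$ carries three commuting Killing fields $X_0,Y_1,Y_2$ that are independent at every point.
We work in $F$ and put $\mathcal{Y}=\mathrm{span}\{Y_1,Y_2\}$.

The function $(x,X)\mapsto|X_x|^2$ on $F\times(X_0+\mathcal{Y})$ is positive and proper.
Let $(x,X)$ be a minimum.
The first derivative test shows that $X_x^\perp$ contains both the plane $\mathcal{Y}_x$ and the image of $v\mapsto\nabla_vX$.
The induced map $X_x^\perp\to X_x^\perp/\mathcal{Y}_x$ therefore has a kernel of dimension at least $2$.

For a unit vector $v$ in this kernel, choose $Y\in\mathcal{Y}$ with $Y_x=\nabla_vX$, and let $Z(t)$ be the value of $X-tY$ at $\exp_x(tv)$.
Since Killing fields are Jacobi fields along geodesics,
\[
Z'(0)=0,\qquad Z''(0)=-R(X,v)v-2\nabla_vY.
\]
Since $X$ and $Y$ are commuting Killing fields, at $x$ we have
\[
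\langle\nabla_vY,X\rangle=-\langle\nabla_XY,v\rangle=-\langle\nabla_YX,v\rangle=\langle\nabla_vX,Y\rangle=|Y|^2.
\]
As $|Z|^2$ has a minimum at $t=0$, we obtain
\[
0\leq\langle Z''(0),Z(0)\rangle=-\langle R(X,v)v,X\rangle-2|Y|^2.
\]
Thus $\sec(X_x,v)\leq0$ for all unit $v$ in a plane orthogonal to $X_x$, contradicting $\Ric_2>0$.
\end{proof}

We also need a standard observation about cohomogeneity one actions.

\begin{lemma}\label{lem:cohom1}
Suppose a torus acts smoothly on a closed, connected manifold $P$ with $b_1(P)=0$ and has an orbit of codimension one.
Then $P$ is the union of tubular neighborhoods of two orbits $O_\pm$ along their common boundary, and $\dim O_-+\dim O_+\leq\dim P-1$.
\end{lemma}

\begin{proof}
A closed cohomogeneity one manifold either fibers over a circle or is such a union, glued along a principal orbit $O$ \cite{Mos57}.
The first is impossible because $b_1(P)=0$.
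The Mayer--Vietoris sequence gives $b_1(O_-)+b_1(O_+)\leq b_1(O)$, and all three orbits are tori.
\end{proof}

\section{The rank bound and a fixed point set of codimension two}\label{sec:rank}

\begin{proof}[Proof of Proposition \ref{result:rank}]
Choose $x\in M$ whose orbit has least dimension $\ell$, so that $\ell\leq2$ by Lemma \ref{lem:orbit}.
Let $H$ be the identity component of the isotropy group at $x$, and let $F$ be the component of $M^H$ through $x$.
Put $h=\dim H$ and $d=\dim F$.
As an $H$-module,
\[
T_xM=T_xF\oplus V_1\oplus\dots\oplus V_s,
\]
where $V_i$ is a plane rotated with a nonzero weight $\alpha_i\in\mathfrak{h}^*$.
The weights span $\mathfrak{h}^*$ because the action is effective, and $F$ contains the orbit of $x$.
Thus
\[
r=\ell+h,\qquad n=d+2s,\qquad \ell\leq d,\qquad h\leq s.
\]

\textit{Case 1: $(\ell,d)\neq(2,2)$.}
Then $\ell\leq\lfloor\frac{d+1}{2}\rfloor$, so $r\leq\lfloor\frac{d+1}{2}\rfloor+s=\lfloor\frac{n+1}{2}\rfloor$.
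If equality holds, then $h=s$ and the weights form a basis of $\mathfrak{h}^*$.
If also $n\geq5$, then $r\geq3$ and so $h\geq1$.
The common kernel of $\alpha_2,\dots,\alpha_s$ then generates a circle in $H$ that rotates only $V_1$.
Its fixed point component through $x$ has codimension two.

\textit{Case 2: $\ell=d=2$.}
We claim that each weight is proportional to another one.
Suppose $\alpha_i$ is not.
Let $K\subset H$ be the subtorus with Lie algebra $\ker\alpha_i$, and let $P$ be the component of $M^K$ through $x$.
Then $T_xP=T_xF\oplus V_i$, so $P$ is $4$-dimensional and $b_1(P)=0$.
For small nonzero $v\in V_i$, the point $\exp_x(v)\in P$ has isotropy algebra $\ker\alpha_i$, so its orbit is $3$-dimensional.
By Lemma \ref{lem:cohom1}, $P$ contains an orbit of dimension at most $1$.
This contradicts $\ell=2$ and proves the claim.

The weights lie on at least $h$ lines, so the claim gives $s\geq2h$, that is, $n\geq4r-6$.
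As $n$ is even in this case, we get $r\leq\frac n2$ for $n=4,6$ and $r<\frac n2$ for $n\geq8$.
So the bound holds, and equality is possible only for $n\in\{4,6\}$.
\end{proof}

\section{Connectedness in codimension two}\label{sec:conn}

Let $M^n$ and $N^{n-2}$ be as in Proposition \ref{result:conn}.
The energy functional on the space $\Omega_N$ of paths with both ends in $N$ has as critical points the constant paths and the geodesics perpendicular to $N$ at both ends.
We first estimate the index of the latter.

\begin{lemma}\label{lem:index}
A unit speed geodesic $\gamma:[0,L]\to M$, $L>0$, that starts and ends perpendicular to $N$ has index at least $n-3$.
\end{lemma}

\begin{proof}
Write $RV$ for $R(V,\gamma')\gamma'$.
Since $N$ is totally geodesic, the index form on fields tangent to $N$ at both ends is
\[
I(V,V)=\int_0^L\left(|V'|^2-\langle RV,V\rangle\right)dt.
\]

Let $J$ be the restriction to $\gamma$ of the Killing field of the action.
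It is a Jacobi field that vanishes at both ends, so $J\perp\gamma'$.
The circle rotates the normal planes of $N$, so at each end $\gamma'$ and $J'$ span the normal plane.

Near a zero $t_0$ of $J$, write $J=(t-t_0)Z$ with $Z$ smooth.
Then $Z(t_0)=J'(t_0)\neq0$ and $2Z'(t_0)=J''(t_0)=0$.
Hence $Z/|Z|$ is smooth near $t_0$ and has derivative zero at $t_0$.
We can therefore write $J=f\xi$ on $[0,L]$, where $\xi$ is a smooth unit field, $f$ is a smooth function with simple zeros, and $\xi'=0$ at those zeros.
Consequently
\[
\xi'=f\eta\quad\text{for a smooth field }\eta.
\]
Note that $TN=\{\gamma',\xi\}^\perp$ at both ends.

Given $y\in T_{\gamma(0)}N$, define a field $Y$ and a function $u$ by the linear system
\[
u'=\langle Y,\eta\rangle,\qquad Y'=-u'J,\qquad Y(0)=y,\qquad u(0)=0.
\]
Then $\langle Y,\gamma'\rangle'=0$ and $\langle Y,\xi\rangle'=-fu'+f\langle Y,\eta\rangle=0$, so $Y$ stays orthogonal to $\gamma'$ and $\xi$.
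As $Y'$ is a multiple of $\xi$, the length of $Y$ is constant, and $y\mapsto Y(t)$ is a linear isometry for each $t$.
Set
\[
V_y=V=Y+uJ.
\]
This field is tangent to $N$ at both ends, and $V(0)=y$.
It satisfies $V'=uJ'$, and we have $\langle J',Y\rangle=f\langle\xi',Y\rangle=f^2u'$.
Using $J''=-RJ$, we compute
\begin{align*}
\langle V',V+Y\rangle'&=\langle u'J'-uRJ,\,2Y+uJ\rangle+\langle uJ',\,uJ'-u'J\rangle\\
&=2u'\langle J',Y\rangle-\langle R(V-Y),V+Y\rangle+|V'|^2\\
&=2(fu')^2+\langle RY,Y\rangle+|V'|^2-\langle RV,V\rangle.
\end{align*}
The function $\langle V',V+Y\rangle=uf(2fu'+uf')$ vanishes at both ends, so integration gives
\[
I(V_y,V_y)=-\int_0^L\left(\langle RY,Y\rangle+2(fu')^2\right)dt.
\]
If $y_1,y_2$ are orthonormal, then so are $\gamma',Y_1,Y_2$ at all times, and $\Ric_2>0$ yields $I(V_{y_1},V_{y_1})+I(V_{y_2},V_{y_2})<0$.
The quadratic form $y\mapsto I(V_y,V_y)$ on the $(n-2)$-dimensional space $T_{\gamma(0)}N$ thus has at most one non-negative eigenvalue.
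\end{proof}

The passage from the index estimate to homotopy groups is the usual one; compare \cite{Wil03}.

\begin{proof}[Proof of Proposition \ref{result:conn}]
Replace each sublevel set of the energy by a manifold of broken geodesics \cite[\S16]{Mil63}.
Away from the set $N$ of constant paths, perturb the energy slightly to a Morse function; the lower bound of Lemma \ref{lem:index} persists.
It follows that, up to homotopy, $\Omega_N$ is built from $N$ by attaching cells of dimension at least $n-3$.

Now take a map $(D^i,\partial D^i)\to(M,N)$ with $1\leq i\leq n-3$.
Slicing $D^i$ into parallel segments turns it into a map $(D^{i-1},\partial D^{i-1})\to(\Omega_N,N)$, which can be deformed into $N$ relative to the boundary.
This deforms the original map into $N$ through maps of pairs.
Hence $\pi_i(M,N)=0$ for $i\leq n-3$.
\end{proof}

\section{$\Ric_2>0$ with maximal symmetry rank in odd dimensions}\label{sec:odd}

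Curvature now enters only through Propositions \ref{result:rank} and \ref{result:conn}.
For $n\notin\{3,4,6\}$, they show that a simply connected manifold as in the equality case of Theorem \ref{result:main} satisfies the following condition:
\begin{itemize}
\item[$(*)$] $M^n$ is closed and simply connected, $n\geq5$, and $S^1$ acts smoothly and effectively on $M$ with a fixed point component $N^{n-2}$ whose inclusion is $(n-3)$-connected.
\end{itemize}
The first subsection below applies in both parities.
Coefficients are integral unless stated otherwise.

\subsection{The complement of the fixed point component}
Assume $(*)$.
Then $N$ is simply connected.
Let $W$ be the complement of an open invariant tubular neighborhood of $N$.
The circle acts freely on $\partial W$ with quotient $N$, its orbits there are the meridians of $N$, and
\begin{equation}\label{eq:glue}
M=W\cup_{\partial W}\left(\partial W\times_{S^1}D^2\right).
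\end{equation}
So the $S^1$-manifold $W$ determines $M$ up to diffeomorphism.
Also, $W$ is connected, and by van Kampen's theorem $\pi_1(W)$ is normally generated by a meridian.

\begin{lemma}\label{lem:W}
Assume $(*)$.
\begin{enumerate}
\item If $n$ is odd, then $b_2(M)=0$.
\item If $b_2(M)=0$, then $W$ has the cohomology of a circle, and a generator of $H^1(W)$ takes the value $1$ on a meridian.
\item If $b_2(M)=1$, then $W$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e\in H^2(M)$ be Poincar\'e dual to $N$.
As in \cite[Lemma 2.2]{Wil03}, multiplication by $e$ is, up to sign, the composition
\[
H^i(M)\to H^i(N)\cong H_{n-2-i}(N)\to H_{n-2-i}(M)\cong H^{i+2}(M).
\]
Since $N\hookrightarrow M$ is $(n-3)$-connected,
\begin{equation}\label{eq:period}
\cup e\text{ is surjective for }1\leq i\leq n-4\text{ and injective for }2\leq i\leq n-3.
\end{equation}
For odd $n$, this embeds $H^2(M)$ in $H^{n-1}(M)\cong H_1(M)=0$, proving (1).

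Lefschetz duality gives $H^j(W)\cong H_{n-j}(M,N)=0$ for $j\geq3$.
By the Thom isomorphism, $H^2(M,W)\cong\Z$ and $H^3(M,W)\cong H^1(N)=0$.
The sequence of the pair $(M,W)$ therefore reads
\begin{equation}\label{eq:seq}
0\to H^1(W)\to\Z\xrightarrow{\,1\mapsto e\,}H^2(M)\to H^2(W)\to0,
\end{equation}
where the map to $\Z$ is evaluation on a meridian.
As $H^2(M)$ is free of rank $b_2(M)$, this proves (2).

If $H^2(M)=\Z x$, then $n\geq6$ by (1).
Write $e=kx$.
By \eqref{eq:period}, $H^4(M)$ is infinite cyclic and generated by $kx^2$, so $k=\pm1$.
Now \eqref{eq:seq} proves (3).
\end{proof}

\subsection{Recognizing the sphere}
We recall the two forms of Smale's theorem that we use.

\begin{theorem}[$h$-cobordism theorem {\cite[\S9]{Mil65}}]\label{thm:hcob}
Let $Q$ be a compact, simply connected, smooth manifold of dimension at least $6$.
\begin{enumerate}
\item If $Q$ is contractible and $\partial Q$ is simply connected, then $Q$ is diffeomorphic to a disc.
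\item If $\partial Q$ has two components $Q_0,Q_1$, both simply connected, and $H_*(Q,Q_0)=0$, then $(Q,Q_0)$ is diffeomorphic to $(Q_0\times[0,1],Q_0\times\{0\})$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:sphere}
If $(*)$ holds and $b_2(M)=0$, then $M$ is diffeomorphic to $S^n$.
\end{proposition}

\begin{proof}
The loops $z\mapsto z\cdot w$, for $w\in W$, are all homotopic, so by Lemma \ref{lem:W} a generator of $H^1(W)$ takes the value $1$ on each.
If $\Z_k$ fixes $w$, then the loop through $w$ is a $k$-fold iterate, so $k=1$.
Hence $S^1$ acts freely on $W$.

The quotient $B=W/S^1$ is simply connected, because a fiber normally generates $\pi_1(W)$.
The Leray--Hirsch theorem gives $H^*(W)\cong H^*(B)\otimes H^*(S^1)$, so $B$ is acyclic, and therefore contractible.
Thus $W=B\times S^1$ equivariantly, and \eqref{eq:glue} becomes
\[
M=(B\times S^1)\cup(\partial B\times D^2)=\partial(B\times D^2).
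\]
After rounding corners, $B\times D^2$ is a contractible manifold of dimension $n+1\geq6$ with simply connected boundary, and hence a disc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{result:main} for odd $n$]
The bound is Proposition \ref{result:rank}.
Assume that equality holds and $M$ is simply connected.
If $n\geq5$, then $(*)$ holds, and Lemma \ref{lem:W} and Proposition \ref{prop:sphere} apply.
If $n=3$, then $T^2$ acts with cohomogeneity one, and it has no fixed point because $T^2$ does not embed in $\mathsf{O}(3)$.
The two orbits in Lemma \ref{lem:cohom1} are then circles.
So $M$ is a simply connected union of two solid tori, and hence is diffeomorphic to $S^3$.
\end{proof}

\section{$\Ric_2>0$ with maximal symmetry rank in even dimensions}\label{sec:even}

\subsection{Recognizing complex projective space}
We use Smith's theorem in the following form: if $p$ is prime and $\Z_p$ acts smoothly on a compact manifold with the mod $p$ homology of a point, then the fixed point set also has the mod $p$ homology of a point \cite[Chapter III]{Bre72}.

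\begin{proposition}\label{prop:CP}
If $(*)$ holds with $n=2m\geq8$ and $b_2(M)=1$, then $M$ is diffeomorphic to $\CP^m$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:W}, $W$ is acyclic.
For a prime $p$, the fixed point set of $\Z_p\subset S^1$ in $W$ misses $\partial W$, so it is a closed manifold.
For odd $p$ it is orientable, since $W$ is orientable and its normal bundle has a complex structure.
So for every $p$ it has a mod $p$ fundamental class, and by Smith's theorem it is a single point.
This point is fixed by all of $S^1$, so it is the same point $q$ for every $p$.
Hence $S^1$ acts freely on $W\setminus\{q\}$.

A small invariant disc $D$ around $q$ is therefore equivariantly diffeomorphic to the unit disc in $\mathbb{C}^m$ with scalar multiplication.
Put $E=W\setminus\operatorname{int}D$.
Then $Q=E/S^1$ is a cobordism of dimension $n-1\geq7$ between the simply connected manifolds $Q_0=\partial D/S^1=\CP^{m-1}$ and $N$.
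It is simply connected because a fiber normally generates $\pi_1(E)=\pi_1(W)$.
Since $H^*(E,\partial D)\cong H^*(W,D)=0$, the Gysin sequence gives $H^j(Q,Q_0)\cong H^{j+2}(Q,Q_0)$ for every $j\in\Z$, so all these groups vanish.

By Theorem \ref{thm:hcob}, $Q$ is a product, and hence $E\cong\partial D\times[0,1]$ as a principal $S^1$-bundle.
Thus $W$ is equivariantly diffeomorphic to $D$.
By \eqref{eq:glue} and Example \ref{ex:models}, $M$ is diffeomorphic to $\CP^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{result:main} for even $n$]
The bound is again Proposition \ref{result:rank}.
Assume that equality holds, $M$ is simply connected, and $b_2(M)\leq1$.
If $n\geq8$, then $(*)$ holds, and Proposition \ref{prop:sphere} or \ref{prop:CP} applies.
For $n=4$, Orlik and Raymond \cite{OR70} showed that a closed, simply connected $4$-manifold with a smooth, effective $T^2$-action is diffeomorphic to a connected sum of copies of $S^4$, $\pm\CP^2$, and $S^2\times S^2$.
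Only $S^4$ and $\CP^2$ have $b_2\leq1$.
\end{proof}

\subsection{The second Betti number}
The proof of Theorem \ref{result:main} is now complete.
We close with the result of Kennard and Mouill\'e mentioned in the introduction.
They use an Euler characteristic argument in dimension $6$ followed by induction; a count of the same kind works directly when $n\geq8$.

\begin{proposition}[\cite{KM24}]\label{prop:b2}
Let $T^m$, $m\geq4$, act effectively and isometrically on a closed, simply connected manifold $M^{2m}$ with $\Ric_2>0$.
Then $b_2(M)\leq1$.
Consequently, $M$ is diffeomorphic to $S^{2m}$ or $\CP^m$.
\end{proposition}

\begin{proof}
Put $b=b_2(M)$, and let $\mathcal{N}$ be the set of codimension two fixed point components of circles in $T^m$.
It is non-empty, and each $N\in\mathcal{N}$ satisfies $(*)$.
From \eqref{eq:period} we get $\chi(M)=2+(m-1)b$, and from \eqref{eq:seq} we get $\chi(W)=b$.
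So every $N\in\mathcal{N}$ has the same Euler characteristic, $c=\chi(M)-b=2+(m-2)b$.

At a fixed point of $T^m$ there are $m$ independent weights, so the point is isolated and lies in exactly $m$ members of $\mathcal{N}$.
A torus action and its fixed point set have the same Euler characteristic \cite[Chapter III]{Bre72}, so $M$ contains $c+b$ fixed points and each $N$ contains $c$.
Counting incidences gives $m(c+b)=|\mathcal{N}|\,c$, so $c$ divides $mb$.
Since $m\geq4$, we have $mb<2c$.
Hence either $b=0$, or $mb=c$ and $b=1$.
The last statement now follows from Theorem \ref{result:main}.
\end{proof}

\end{document}
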